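\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,eucal}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ctrtor}{Ctrtor}
\DeclareMathOperator{\coker}{coker}
\newcommand{\R}{\mathfrak R}
\newcommand{\I}{\mathfrak I}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fV}{\mathfrak V}
\newcommand{\N}{\mathcal N}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\Llim}[1]{\mathbb L_{#1}\!\varinjlim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
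\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Strict flatness of contramodules]
{Strict flatness of contramodules over \\
topological rings of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that the classes of $n$-strictly flat contramodules, which
coincide over any topological ring of countable weight, are pairwise
distinct over a commutative ring of weight~$\aleph_1$.
 Direct limits of projective contramodules are $\infty$-strictly flat
in weight~$\aleph_1$, while in weight~$\aleph_2$ they can stop at any
level $n\ge1$ of the hierarchy.
 More generally, we find the exact range in which the derived functors
of direct limit vanish on projective contramodules in
weight~$\aleph_n$.
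\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 Let $\R$ be a complete, separated topological ring whose open right
ideals form a base of neighborhoods of zero.
 The least cardinality of such a base will be called the \emph{weight}
of~$\R$.
 A \emph{left $\R$-contramodule} is a left $\R$-module in which one can
form infinite linear combinations, provided that the coefficients
converge to zero.
 Contramodules are paired with discrete right $\R$-modules $\N$ by
the \emph{contratensor product} $\N\ocn_\R\fF$, and a contramodule $\fF$
is said to be \emph{flat} if this product is an exact functor of~$\N$.

 For a module $F$ over an ordinary ring, exactness of ${-}\ot F$,
vanishing of $\Tor_1({-},F)$, and vanishing of all the higher
$\Tor_i({-},F)$ are equivalent.
 One proves this by resolving the first argument.
 This proof is unavailable for contramodules, since there may be no
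nonzero projective discrete modules.
 Accordingly, Positselski~\cite[Section~2]{Pproperf} introduced
a hierarchy of notions.
 Let $\Ctrtor^\R_*$ be the derived functor of contratensor product in
the contramodule argument.
 One calls $\fF$ \emph{$n$-strictly flat} if $\Ctrtor_i^\R({-},\fF)=0$
for $1\le i\le n$.
 Then
$$
 \text{flat}\ \Longleftarrow\ \text{$1$-strictly flat}\ \Longleftarrow\
 \text{$2$-strictly flat}\ \Longleftarrow\ \dotsb\ \Longleftarrow\
 \text{$\infty$-strictly flat}.
$$

 In countable weight, all these conditions are equivalent by the work
of Positselski and Rosick\'y~\cite[Remark~6.11 and Corollary~6.15]{PR}.
 In arbitrary weight, Bazzoni, Positselski, and
\v S\v{t}ov\'\i\v cek proved that $1$-strict flatness is preserved by
direct limits~\cite[Corollary~7.1]{BPS}.
 In particular, direct limits of projective contramodules are
$1$-strictly flat.
 The papers~\cite{Pproperf,BPS} leave two basic questions undecided.
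 Does the hierarchy collapse, i.~e., is every $n$-strictly flat
contramodule $\infty$-strictly flat, for some $n\ge1$\,?
 And are the direct limits of projective contramodules
$\infty$-strictly flat?
 The aim of this paper is to answer both questions, and to locate
the weights at which the answers change.

 The answer to the first question is negative already in
weight~$\aleph_1$.
 According to Theorem~\ref{hierarchy-theorem}, none of the implications
above can be reversed over the ring of polynomials in $\aleph_1$
variables with a suitable topology.
 Over the same ring, none of the finite levels of the hierarchy is
closed under kernels of epimorphisms.
 The examples are elementary.
 They start from contramodules whose contratensor products with all
discrete modules vanish.
 Such contramodules were studied, under the name of
\emph{contratensor-negligible} ones, by Positselski, P\v r\'\i hoda,
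and Trlifaj~\cite{PPT}, in connection with the hypothesis that flatness
implies $1$-strict flatness.
 We claim no priority for the failure of this first implication; our
concern is with the higher levels.

 The second question is more delicate, and the answer changes one
cardinal later.
 In weight at most~$\aleph_1$, every direct limit of projective
contramodules is $\infty$-strictly flat
(Corollary~\ref{aleph-one-corollary}).
 On the other hand, for every $r\ge1$ there is a commutative ring $\R$
of weight~$\aleph_2$ and a direct limit of copies of $\R$ which is
$r$-strictly flat but \emph{not} $(r+1)$-strictly flat
(Corollary~\ref{aleph-two-corollary}).
 So the result of~\cite{BPS} quoted above cannot be improved.

 Both assertions are deduced from results about the derived functors
$\Llim{i}$ of the direct limit, which is not an exact functor on
contramodules.
 Let $n\ge1$.
 The main theorems of the paper
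(Theorems~\ref{vanishing-theorem} and~\ref{nonvanishing-theorem})
show that $\Llim{n}$ vanishes on all direct systems of projective
contramodules in weight at most~$\aleph_n$, and that it need not
vanish on them in weight~$\aleph_{n+1}$.
 The first theorem relies on the classical bound for the cohomological
dimension of a directed set~\cite{Gob,Mit}.
 For the second one, we build a square-zero extension of a polynomial
ring out of a syzygy of the module of Laurent polynomials.
 The homological input for this construction is prepared in
Section~\ref{laurent-secn}.

 No set-theoretic assumptions beyond ZFC are used.
 All the examples are algebras over an arbitrary field~$k$, and
the unadorned sign~$\ot$ stands for~$\ot_k$.

\section{Preliminaries on Contramodules and Strict Flatness}

 The definitions and facts recalled in the next three paragraphs can be
found in~\cite[Sections~1--2]{Pproperf} and~\cite[Section~2]{BPS}.

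 Let $\fV$ be a complete, separated topological abelian group with
a base of open subgroups~$\mathfrak U$.
 For a set $X$, we denote by $\fV[X]$ the direct sum of $X$ copies
of~$\fV$, and by $\fV[[X]]=\varprojlim_{\mathfrak U}(\fV/\mathfrak U)[X]$
the group of all $X$-indexed families converging to zero in~$\fV$.
 For a ring $\R$ as in the introduction, $X\longmapsto\R[[X]]$ is
a monad on the category of sets, and the left $\R$-contramodules are
the algebras over it.
 They form a cocomplete abelian category with an exact, faithful
forgetful functor to $\R$-modules.
 There are enough projective objects; these are the direct summands of
the \emph{free} contramodules $\R[[X]]$.

 A right $\R$-module $\N$ is \emph{discrete} if all its elements have
open annihilators.
 The contratensor product $\N\ocn_\R\fP$ preserves colimits in each
argument, and $\N\ocn_\R\R[[X]]=\N[X]$.
 For an open right ideal $\I$, one has
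$$
 (\R/\I)\ocn_\R\fP=\fP/(\I\tim\fP),
$$
where $\I\tim\fP$ is the image of the contraaction map
$\I[[\fP]]\rarrow\fP$.
 A contramodule is \emph{separated} if the natural map
\begin{equation} \label{completion-map}
 \fP\rarrow\varprojlim\nolimits_\I\,(\R/\I)\ocn_\R\fP
\end{equation}
is injective.
 This map is bijective for free, hence also for projective
contramodules.

 The groups $\Ctrtor_i^\R(\N,\fP)$ are computed using projective
resolutions of~$\fP$.
 They commute with direct limits in~$\N$.
 Any $1$-strictly flat contramodule is flat, and we use the term
``$0$-strictly flat'' as a synonym for ``flat''.

 To compute $\Ctrtor$ in our examples, we use coregular sequences,
a standard tool of commutative algebra (see, e.~g.,~\cite{Ooi}).
 Notice that, when $\R$ is commutative, multiplication by $y\in\R$ is
an endomorphism of any $\R$-contramodule.

\begin{defn}
 Let $\R$ be commutative, $\fH$ be an $\R$-contramodule, and
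$y_1,\dots,y_m$ be elements of~$\R$.
 Denote by $\fH^{(j)}\subset\fH$ the subcontramodule of all elements
annihilated by $y_1,\dots,y_j$; so $\fH^{(0)}=\fH$.
 The sequence $y_1,\dots,y_m$ is \emph{coregular} on $\fH$ if $y_j$
acts surjectively on $\fH^{(j-1)}$ for every $1\le j\le m$.
\end{defn}

\begin{lem} \label{coregular-lemma}
 Let\/ $\R$ be commutative, $\fH$ be an\/ $\R$-contramodule, and $m\ge0$.
\par
\textup{(a)} If a discrete module\/ $\N$ is annihilated by a sequence
$y_1,\dots,y_m$ coregular on\/ $\fH$, then\/ $\Ctrtor_i^\R(\N,\fH)=0$
for $i<m$, and\/ $\Ctrtor_m^\R(\N,\fH)\simeq\N\ocn_\R\fH^{(m)}$. \par
\textup{(b)} If every open ideal of\/ $\R$ contains a sequence of
length~$m$ coregular on\/ $\fH$, then\/ $\Ctrtor_i^\R(\N,\fH)=0$ for
all $i<m$ and all discrete modules\/~$\N$.
\end{lem}

\begin{proof}
 Part~(a) is trivial for $m=0$, so let $m\ge1$.
 Multiplication by~$y_1$ induces the zero map on
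$\N\ocn_\R\R[[X]]=\N[X]$ for every set~$X$, and therefore on
$\Ctrtor^\R_*(\N,\fH)$.
 Hence the short exact sequence
$0\to\fH^{(1)}\to\fH\overset{y_1}\to\fH\to0$ shows that
$\N\ocn_\R\fH=0$, and provides exact sequences
$$
 0\rarrow\Ctrtor^\R_{i+1}(\N,\fH)\rarrow\Ctrtor^\R_i(\N,\fH^{(1)})
 \rarrow\Ctrtor^\R_i(\N,\fH)\rarrow0,\qquad i\ge0.
$$
 By induction on~$m$, the middle term vanishes for $i<m-1$ and is
isomorphic to $\N\ocn_\R\fH^{(m)}$ for $i=m-1$.
 This proves~(a).
 Part~(b) follows, as $\N$ is the direct limit of its finitely generated
submodules, each of which is annihilated by an open ideal.
\end{proof}

 The next lemma is our source of complete topologies.

\begin{lem} \label{chain-lemma}
 Let $M$ be a $k$-vector space with a basis $B$, and let
$(B_\alpha)_{\alpha<\omega_1}$ be a nonincreasing chain of subsets of
$B$ with empty intersection.
 Endow $M$ with the topology in which the linear spans $M_\alpha$ of
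the sets $B_\alpha$ form a base of neighborhoods of zero.
 Then $M$ is complete and separated, and $M[[X]]=M[X]$ for every
set~$X$.
\end{lem}

\begin{proof}
 Separatedness is clear.
 An element of $\varprojlim_\alpha M/M_\alpha$ is a compatible family
of finite linear combinations $m_\alpha$ of elements of
$B\setminus B_\alpha$.
 The supports of the~$m_\alpha$ form a nondecreasing chain of finite
sets indexed by~$\omega_1$, and any such chain stabilizes.
 So the family comes from an element of~$M$.
 The same argument applied to the basis $B\times X$ of $M[X]$ proves
the last assertion.
\end{proof}

\section{Strict Flatness in Weight $\aleph_1$} \label{hierarchy-secn}

 If $\R[[X]]=\R[X]$ for all sets $X$, then $\R$-contramodules are just
$\R$-modules, the contratensor product is the tensor product, and
$\Ctrtor^\R_*=\Tor^\R_*$.
 All the rings in this section are of this kind.

\begin{constr} \label{polynomial-construction}
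 Let $Y=k[y_\alpha\mid\alpha<\omega_1]$ be a polynomial ring.
 Declare an ideal of $Y$ to be open if it contains all but countably
many of the variables.
 By Lemma~\ref{chain-lemma} applied to the monomial basis, $Y$ is
a complete, separated topological ring with $Y[[X]]=Y[X]$.
 It is not discrete, and countable intersections of open ideals are
open; so its weight is~$\aleph_1$.
 Let $L\supset Y$ be the ring of Laurent polynomials in all
the variables.

 For $m\ge1$, the ring $Y^{\ot m}$ is a polynomial ring in variables
$y_{i,\alpha}$, where $1\le i\le m$ and $\alpha<\omega_1$.
 We topologize it by the same rule; then it is isomorphic to $Y$ as
a topological ring.
 The ideals $I_\alpha=(y_{i,\beta}\mid 1\le i\le m,\ \beta\ge\alpha)$
form a base of neighborhoods of zero.
 Consider the $Y^{\ot m}$-module
$$
 H_m=(L/Y)^{\ot m}.
$$
 The variable $y_\alpha$ acts on $L/Y$ surjectively, with the kernel
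$y_\alpha^{-1}Y/Y\simeq Y/(y_\alpha)$.
 Therefore, for every~$\alpha$, the sequence
$y_{1,\alpha},\dots,y_{m,\alpha}\in I_\alpha$ is coregular on $H_m$, and
\begin{equation} \label{common-kernel}
 H_m^{(m)}\simeq Y^{\ot m}/(y_{1,\alpha},\dots,y_{m,\alpha}).
\end{equation}
\end{constr}

\begin{thm} \label{hierarchy-theorem}
 Over the topological ring $Y$, the following assertions hold. \par
\textup{(a)} For every $n\ge0$, there is a separated contramodule which
is $n$-strictly flat but not $(n+1)$-strictly flat. \par
\textup{(b)} For every $n\ge0$, the class of $n$-strictly flat
contramodules is not closed under kernels of epimorphisms. \par
\textup{(c)} The class of flat contramodules is not closed under
extensions.
\end{thm}

\begin{proof}
 Identify $Y^{\ot m}$ with~$Y$.
 By Lemma~\ref{coregular-lemma} and~\eqref{common-kernel}, we have
$\Ctrtor_i^Y(\N,H_m)=0$ for $0\le i<m$ and all discrete modules~$\N$,
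while
$$
 \Ctrtor_m^Y(Y/I_\alpha,H_m)\simeq Y/I_\alpha\ne0.
$$
 In particular, $H_m$ is flat; it is $(m-1)$-strictly flat, but not
$m$-strictly flat.

 Let $\fK$ be the kernel of an epimorphism $Y[X]\rarrow H_{n+2}$.
 Being a subcontramodule of a free one, $\fK$ is separated.
 The long exact sequence gives
$$
 \N\ocn_Y\fK\simeq\N[X],\qquad
 \Ctrtor_i^Y(\N,\fK)\simeq\Ctrtor_{i+1}^Y(\N,H_{n+2})
 \quad\text{for $i\ge1$}.
$$
 So $\fK$ is $n$-strictly flat and not $(n+1)$-strictly flat.
 This proves~(a).
 Since $Y[X]$ and $H_{n+2}$ are $(n+1)$-strictly flat, it also
proves~(b) at all the positive levels.

 Finally, the contramodule $Y/(y_0)$ is not flat.
 Indeed, $y_0$ acts injectively on the discrete module
$\N=Y/(y_\beta\mid\beta\ge1)$, and by zero on
$\N\ot_YY/(y_0)=k$.
 But $Y/(y_0)$ is the kernel of the surjective endomorphism~$y_0$ of
the flat contramodule $L/Y$.
 This proves~(b) for $n=0$.
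 Part~(c) follows from the short exact sequence
$$
 0\rarrow Y\rarrow L\oplus Y/(y_0)\rarrow L/y_0Y\rarrow0,
$$
with the maps $a\mapsto(a,a)$ and $(l,b)\mapsto l-b$, as
$L/y_0Y\simeq L/Y$ is flat.
\end{proof}

 The authors of~\cite{PPT} remark that they know of no nonzero
contratensor-negligible contramodule over a ring over which all flat
contramodules are $1$-strictly flat.
 Here is one.

\begin{ex}
 Let $\R=k^{\omega_1}$, with a base of open ideals $\I_\alpha$
consisting of the functions vanishing on the interval $[0,\alpha)$.
 This ring is complete and separated.
 Any countable set of nonzero elements is disjoint from some
$\I_\alpha$, so $\R[[X]]=\R[X]$.
 As $\R$ is von Neumann regular, \emph{all} $\R$-contramodules are
$\infty$-strictly flat.
 The functions with countable support form a proper ideal $J$, and
$J+\I_\alpha=\R$ for every~$\alpha$.
 Hence $\N\ocn_\R(\R/J)=0$ for all discrete modules~$\N$.
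\end{ex}

\section{Derived Direct Limits of Projective Contramodules}

 In this section, $\R$ need not be commutative.

\begin{constr} \label{bar-construction}
 Let $(\fP_\gamma)_{\gamma\in\Gamma}$ be a direct system of projective
$\R$-contramodules indexed by a directed poset~$\Gamma$.
 Its \emph{bar complex} $\fB_\bu$ has the terms
$$
 \fB_i=\coprod\nolimits_{\gamma_0\le\dots\le\gamma_i}\fP_{\gamma_0},
 \qquad i\ge0.
$$
 The differential is the alternating sum of the maps omitting one of
the indices~$\gamma_j$; the transition map
$\fP_{\gamma_0}\rarrow\fP_{\gamma_1}$ is applied when $\gamma_0$~is
omitted.
 This is a complex of projective contramodules with
$H_0(\fB_\bu)=\varinjlim\fP_\gamma$.
 It is the standard complex computing the left derived functors of
the direct limit, and we put
$$
 \Llim{i}\fP_\gamma=H_i(\fB_\bu).
$$
 For any discrete module $\N$, the complex $\N\ocn_\R\fB_\bu$ is
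the bar complex of the direct system of abelian groups
$\N\ocn_\R\fP_\gamma$.
 Direct limits of abelian groups are exact, so
\begin{equation} \label{reductions-exact}
 H_i(\N\ocn_\R\fB_\bu)=0\qquad\text{for all $i>0$}.
\end{equation}
\end{constr}

\begin{lem} \label{two-row-lemma}
 Put\/ $\fF=\varinjlim\fP_\gamma$.
 Let $n\ge1$, and assume that\/ $\Llim{i}\fP_\gamma=0$ for all
$i\ne0,n$.
 Then\/ $\fF$ is $n$-strictly flat, and
$$
 \Ctrtor^\R_{n+1+j}(\N,\fF)\simeq
 \Ctrtor^\R_j(\N,\,\Llim{n}\fP_\gamma)
$$
for all $j\ge0$ and all discrete modules\/~$\N$.
\end{lem}

\begin{proof}
 Consider the hyperhomology spectral sequence
$$
 E^2_{pq}=\Ctrtor_p^\R(\N,H_q(\fB_\bu))\ \Longrightarrow\
 H_{p+q}(\N\ocn_\R\fB_\bu).
$$
 Only the rows $q=0$ and $q=n$ can be nonzero, and the limit term
vanishes in positive degrees by~\eqref{reductions-exact}.
 Hence $E^2_{p,0}=0$ for $1\le p\le n$, and the differentials
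$E^{n+1}_{n+1+j,\,0}\rarrow E^{n+1}_{j,n}$ are isomorphisms.
\end{proof}

 We will use the following theorem of Goblot~\cite{Gob}
(see also~\cite{Mit}, where the bound is shown to be exact).
 If $\Delta$ is a directed poset of cardinality at most~$\aleph_n$,
then the derived limits $\varprojlim^i$ of $\Delta$-indexed inverse
systems of abelian groups vanish for $i>n+1$.
 Equivalently, the constant system $\boZ$ has projective dimension at
most $n+1$ in the category of such inverse systems.

\begin{thm} \label{vanishing-theorem}
 Let $n\ge1$, and let\/ $\R$ be a topological ring of weight at
most\/~$\aleph_n$.
 Then\/ $\Llim{i}\fP_\gamma=0$ for all $i\ge n$ and every direct system
of projective\/ $\R$-contramodules\/ $(\fP_\gamma)_{\gamma\in\Gamma}$.
\end{thm}

\begin{proof}
 First we reduce the size of the indexing poset.
 A zero-convergent family in $\R$ has only finitely many members outside
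of each open right ideal.
 Since $\R$ is separated, such a family has at most~$\aleph_n$ nonzero
members.
 Representing each $\fP_\gamma$ as a direct summand of a free
contramodule, we see that every element of $\fB_i$ belongs to
the coproduct of at most~$\aleph_n$ of the summands.
 So any given cycle lies in the bar complex of the subsystem indexed by
some directed subset $\Delta\subset\Gamma$ with $|\Delta|\le\aleph_n$.
 That complex is a subcomplex of~$\fB_\bu$.
 Therefore, we can assume that $|\Gamma|\le\aleph_n$.

 Next we shorten the bar complex.
 For $\gamma\in\Gamma$, let $h_\gamma$ be the inverse system of abelian
groups with $h_\gamma(\delta)=\boZ$ for $\delta\le\gamma$ and
$h_\gamma(\delta)=0$ otherwise, the nonzero transition maps being
identities.
 The $h_\gamma$ are projective generators of the category of inverse
systems; let us call their direct sums \emph{free} systems.
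 A morphism $h_\gamma\rarrow\bigoplus_sh_{\gamma_s}$ is a finite integral
linear combination of indices~$s$ such that $\gamma\le\gamma_s$.
 Assigning to it the same combination of the transition maps
$\fP_\gamma\rarrow\fP_{\gamma_s}$, we obtain an additive functor
$$
 \Psi\colon\bigoplus\nolimits_sh_{\gamma_s}\longmapsto
 \coprod\nolimits_s\fP_{\gamma_s}
$$
from free systems to projective contramodules.

 We have $\fB_\bu=\Psi(E_\bu)$, where
$E_i=\bigoplus_{\gamma_0\le\dots\le\gamma_i}h_{\gamma_0}$.
 The value of $E_\bu$ at~$\delta$ is the chain complex of the nerve of
the poset $\{\gamma\mid\gamma\ge\delta\}$, which has a least element.
 So $E_\bu$ is a free resolution of the constant system~$\boZ$.
 By Goblot's theorem and the Eilenberg swindle, $\boZ$ also has a free
resolution $E'_\bu$ of length at most $n+1$.
 The two resolutions are homotopy equivalent.
 Hence $\fB_\bu$ is homotopy equivalent to the complex of projective
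contramodules $\fC_\bu=\Psi(E'_\bu)$, in which $\fC_i=0$ for $i>n+1$.

 It remains to gain two more degrees.
 Since $n\ge1$, formula~\eqref{reductions-exact} shows that
the sequence
$$
 0\rarrow(\R/\I)\ocn_\R\fC_{n+1}\rarrow(\R/\I)\ocn_\R\fC_n\rarrow
 (\R/\I)\ocn_\R\fC_{n-1}
$$
is exact for every open right ideal~$\I$.
 Inverse limits are left exact, and the map~\eqref{completion-map} is
bijective for each~$\fC_i$.
 Thus $0\rarrow\fC_{n+1}\rarrow\fC_n\rarrow\fC_{n-1}$ is exact, and
$H_i(\fB_\bu)\simeq H_i(\fC_\bu)=0$ for all $i\ge n$.
\end{proof}

\begin{cor} \label{aleph-one-corollary}
 Over a topological ring of weight at most\/~$\aleph_1$, every direct
limit of projective contramodules is\/ $\infty$-strictly flat.
\end{cor}

\begin{proof}
 By Theorem~\ref{vanishing-theorem}, the bar complex is a projective
resolution of the direct limit.
 So the assertion follows from~\eqref{reductions-exact}.
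\end{proof}

\section{Laurent Polynomials in Uncountably Many Variables}
\label{laurent-secn}

 The proof of the following proposition is an induction on cardinality,
in the spirit of the lower bounds for homological dimension due to
Osofsky~\cite{Os} and Mitchell~\cite{Mit}.
 What matters for us is the vanishing of \emph{all} the low-degree
$\Ext$ groups with coefficients in free modules of arbitrary rank.

\begin{prop} \label{laurent-prop}
 Let $d\ge0$, let $A$ be the ring of polynomials over~$k$ in\/
$\aleph_d$ variables, and let $F$ be the ring of Laurent polynomials in
the same variables.
 Then
$$
 \Ext_A^q(F,M)=0
$$
for all\/ $0\le q\le d$ and every free $A$-module~$M$.
\end{prop}

\begin{proof}
 Write $M=A\ot W$, where $W$ is a vector space.
 For $d=0$, it suffices to say that the image of a homomorphism
$F\rarrow M$ lies in $\bigcap_jx^jM=0$, where $x$~is any variable.

 Let $d\ge1$.
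 Divide the variables into two groups, of cardinalities $\aleph_{d-1}$
and~$\aleph_d$, and write accordingly $A=A'\ot A''$ and $F=F'\ot F''$.
 The tensor product of a free resolution of $F'$ over $A'$ with one
of $F''$ over $A''$ is a free resolution of $F$ over~$A$.
 This gives a spectral sequence
$$
 \Ext^p_{A''}(F'',\Ext^q_{A'}(F',M))\ \Longrightarrow\ \Ext_A^{p+q}(F,M).
$$
 The $A'$-module $M$ is free, so $\Ext^q_{A'}(F',M)=0$ for $q<d$ by
the induction assumption.
 Hence $\Ext_A^q(F,M)=0$ for $q<d$, and
$$
 \Ext_A^d(F,M)\simeq\Hom_{A''}(F'',E),\qquad
 \text{where $E=\Ext^d_{A'}(F',M)$}.
$$
 It suffices to check that an element $e\in E$ divisible by every
variable of the second group is zero.

 Both $A'$ and $F'$ have dimension $\aleph_{d-1}$ over~$k$.
 So $F'$ has a free resolution $Q'_\bu$ over $A'$ with at most
$\aleph_{d-1}$ generators in each degree.
 Represent $e$ by a cocycle $Q'_d\rarrow A\ot W$.
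 Its values on the generators involve at most $\aleph_{d-1}$ variables,
so some variable~$x$ of the second group does not occur in them.
 The substitution $x=0$ is an $A'$-linear endomorphism of~$M$.
 The induced endomorphism of $E$ fixes~$e$ and annihilates~$xE$.
 As $e\in xE$, we conclude that $e=0$.
\end{proof}

\section{Nonvanishing of Derived Direct Limits}

 Fix two integers $n\ge1$ and $m\ge0$.
 We will construct a direct system of free contramodules whose only
nonzero higher derived limit sits in degree~$n$.
 Up to a tensor factor, this derived limit will be the module $H_m$ from
Construction~\ref{polynomial-construction} (with $H_0=k$).
 The case $m=0$, in which the first step below is trivial, is already
sufficient to produce a direct limit of free contramodules that is not
$\infty$-strictly flat.

 The module $H_m$ is not separated for $m\ge1$, so it cannot be placed
inside a topological ring directly.
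 We start by presenting a multiple of it as a localization of
a complete, separated module.

\begin{constr} \label{coefficients-construction}
 Let $A$ be the polynomial ring in $\aleph_{n+1}$ variables~$x_\xi$,
and $F$ be the corresponding ring of Laurent polynomials.
 Consider also the polynomial rings
$$
 D=k[y_\alpha,u_\alpha\mid\alpha<\omega_1]\ \subset\
 \widetilde D=k[y_\alpha,z_\alpha\mid\alpha<\omega_1],
$$
where the inclusion is given by $u_\alpha=y_\alpha z_\alpha$.
 The quotient $D$-module $W=\widetilde D/D$ has a basis formed by
the monomials in $y$ and~$z$ that do not belong to~$D$.
 Put
$$
 S=A\ot D^{\ot m},\qquad M=A\ot W^{\ot m}.
$$
 Then $S$ is a polynomial ring in the variables $x_\xi$, $y_{i,\alpha}$,
$u_{i,\alpha}$, where $1\le i\le m$.
 The $S$-module $M$ is free over~$A$, and has a $k$-basis consisting of
monomials in $x_\xi$, $y_{i,\alpha}$,~$z_{i,\alpha}$.

 Let $I_\alpha\subset S$ be the ideal generated by the variables
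$y_{i,\beta}$ with $\beta\ge\alpha$.
 Let $M_\alpha\subset M$ be the image of the ideal generated by the same
variables in $A\ot\widetilde D^{\ot m}$.
 So $M_\alpha$ is an $S$-submodule containing $I_\alpha M$, and it is
spanned by the basis monomials in which one of these variables occurs.
 We topologize $S$ and $M$ using $I_\alpha$ and~$M_\alpha$.
 By Lemma~\ref{chain-lemma}, both are complete and separated, and
\begin{equation} \label{finite-families}
 S[[X]]=S[X],\qquad M[[X]]=M[X]
\end{equation}
for all sets~$X$.

 Finally, let $T$ be the $S$-module obtained from $M$ by inverting all
the variables $x_\xi$ and~$u_{i,\alpha}$.
 Inverting the $u_\alpha$ turns $D$ into $Y\ot k[u^{\pm1}]$ and
$\widetilde D$ into $L\ot k[u^{\pm1}]$.
 Therefore,
\begin{equation} \label{T-formula}
 T\simeq H_m\ot\Lambda,
\end{equation}
where $\Lambda$ is the ring of Laurent polynomials in
$x_\xi$ and~$u_{i,\alpha}$.
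\end{constr}

\begin{constr} \label{ring-construction}
 Choose a free resolution $Q_\bu$ of the $A$-module $F$ with at most
$\aleph_{n+1}$ generators in each degree, and let $J$ be a basis
of~$Q_{n+1}$.
 Put
$$
 Z=\coker(Q_{n+2}\to Q_{n+1}),\qquad \fV=\Hom_A(Z,M).
$$
 Evaluation on $J$ identifies $\fV$ with a closed $S$-submodule of
the topological product~$M^J$.
 So $\fV$ is complete and separated.
 A base of neighborhoods of zero in it is formed by the submodules
$$
 \fV_{\Sigma,\alpha}=
 \{v\in\fV\mid v(j)\in M_\alpha\text{ for all }j\in\Sigma\},
$$
where $\Sigma\subset J$ is a finite subset and $\alpha<\omega_1$.

 Let $\R=S\oplus\fV$ be the trivial square-zero extension of $S$
by~$\fV$, endowed with the product topology.
 Since $I_\alpha\fV\subset\fV_{\Sigma,\alpha}$, the subgroups
$I_\alpha\oplus\fV_{\Sigma,\alpha}$ are ideals.
 Thus $\R$ is a commutative, complete, separated topological ring with
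a base of at most $\aleph_{n+1}$ open ideals.

 Let $\Gamma$ be the set of all monomials in $x_\xi$ and~$u_{i,\alpha}$,
ordered by divisibility.
 Consider the direct system of free contramodules $\fP_\gamma=\R$, \
$\gamma\in\Gamma$, in which the map $\fP_\gamma\rarrow\fP_{\gamma'}$ is
the multiplication by $\gamma'/\gamma\in S$.
\end{constr}

\begin{prop} \label{homology-prop}
 For the direct system of Construction~\textup{\ref{ring-construction}},
one has\/ $\Llim{i}\fP_\gamma=0$ for all $i\ne0,n$.
 The contramodule\/ $\fH=\Llim{n}\fP_\gamma$ is isomorphic to $T$ as
an $S$-module, and the contraaction map\/ $\fV[[\fH]]\rarrow\fH$
vanishes.
\end{prop}

\begin{proof}
 Let $X_i$ be the set of all chains $\gamma_0\le\dots\le\gamma_i$
in~$\Gamma$; so $\fB_i=\R[[X_i]]$.
 Let $K_\bu=S[X_\bu]$ be the bar complex of the similar direct system of
copies of~$S$.
 Direct limits of modules being exact, $K_\bu$ is acyclic in positive
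degrees, and $M\ot_SK_\bu$ is a resolution of~$T$.

 A family of elements of $\fV$ converges to zero if and only if its
values on every $j\in J$ converge to zero in~$M$.
 In view of~\eqref{finite-families}, this means that
$$
 \R[[X]]=S[X]\oplus\fV[[X]],\qquad
 \fV[[X]]=\Hom_A(Z,\,M\ot_SS[X]).
$$
 The differential of $\fB_\bu$ takes each generator to a finite
$S$-linear combination of generators, the same one as in~$K_\bu$.
 Infinite sums in $\fV$ are computed pointwise on~$Z$, and at every
element of $Z$ they are finite.
 Consequently, there is a decomposition of complexes of $S$-modules
$$
 \fB_\bu=K_\bu\oplus\fV[[X_\bu]],\qquad
 \fV[[X_\bu]]\simeq\Hom_A(Z,\,M\ot_SK_\bu).
$$
 Here $\fV[[X_\bu]]$ is a subcomplex of contramodules, and its inclusion
into $\fB_\bu$ induces isomorphisms on the homology in positive degrees.
 As $\fV^2=0$, the ideal $\fV$ contraacts by zero on this subcomplex,
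and hence on its homology.

 To compute the homology, put $U^q_\bu=\Hom_A(Q_q,\,M\ot_SK_\bu)$.
 The $A$-modules $M\ot_SK_i$ are free.
 So Proposition~\ref{laurent-prop} with $d=n+1$ says that the sequence of
complexes of $S$-modules
$$
 0\rarrow U^0_\bu\rarrow U^1_\bu\rarrow\dotsb\rarrow U^n_\bu\rarrow
 \Hom_A(Z,\,M\ot_SK_\bu)\rarrow0
$$
is exact.
 On the other hand, $Q_q$ is a free $A$-module, so $U^q_\bu$ is
a resolution of $\Hom_A(Q_q,T)$.
 Thus the total complex of the bicomplex
$U^0_\bu\to\dots\to U^n_\bu$ is quasi-isomorphic both to
$\fV[[X_\bu]]$ and to the complex
$$
 \Hom_A(Q_0,T)\rarrow\Hom_A(Q_1,T)\rarrow\dotsb\rarrow\Hom_A(Q_n,T),
$$
placed in the homological degrees $n$, $n-1$,~\dots,~$0$.
 It follows that $H_i(\fB_\bu)=0$ for $i>n$, and
$$
 H_i(\fB_\bu)\simeq\Ext_A^{n-i}(F,T)\qquad\text{for $1\le i\le n$}.
$$

 Finally, $T$ is an $F$-module, and $F$ is a flat $A$-algebra with
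$F\ot_AF=F$.
 Hence $\Ext_A^*(F,T)\simeq\Ext_F^*(F,T)$, which is $T$ in degree zero
and vanishes in positive degrees.
\end{proof}

\begin{thm} \label{nonvanishing-theorem}
 For any $n\ge1$ and $m\ge0$, there exist a commutative, complete,
separated topological ring\/ $\R$ of weight\/~$\aleph_{n+1}$, with
a base of open ideals, and a direct system\/ $(\fP_\gamma)$ of free\/
$\R$-contramodules with one generator such that \par
\textup{(a)} $\Llim{n}\fP_\gamma\ne0$; \par
\textup{(b)} the contramodule\/ $\varinjlim\fP_\gamma$ is
$(n+m)$-strictly flat, but not $(n+m+1)$-strictly flat.
\end{thm}

\begin{proof}
 Take the ring and the direct system of
Construction~\ref{ring-construction}, and put
$\fH=\Llim{n}\fP_\gamma$.
 Part~(a) holds by Proposition~\ref{homology-prop}, as $T\ne0$.
 By Theorem~\ref{vanishing-theorem}, it implies that the weight of $\R$
is exactly~$\aleph_{n+1}$.

 According to~\eqref{T-formula} and
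Construction~\ref{polynomial-construction}, the sequence
$y_{1,\alpha},\dots,y_{m,\alpha}$ is coregular on $\fH$ for
every~$\alpha$.
 Every open ideal of $\R$ contains such a sequence.
 So Lemma~\ref{coregular-lemma}(b) gives
$$
 \Ctrtor_j^\R(\N,\fH)=0\qquad\text{for all $j<m$ and all $\N$}.
$$
 Now consider the open ideal $\I=I_\alpha\oplus\fV$.
 We have $\I[[X]]=I_\alpha[X]\oplus\fV[[X]]$, and $\fV$ contraacts by
zero on~$\fH$; so $\I\tim\fH^{(m)}=I_\alpha\fH^{(m)}$.
 By Lemma~\ref{coregular-lemma}(a) and
formulas~\eqref{common-kernel} and~\eqref{T-formula},
$$
 \Ctrtor_m^\R(\R/\I,\fH)\,\simeq\,\fH^{(m)}/I_\alpha\fH^{(m)}\,\simeq\,
 k[y_{i,\beta}\mid1\le i\le m,\ \beta<\alpha]\ot\Lambda\,\ne\,0.
$$
 Part~(b) now follows from Lemma~\ref{two-row-lemma}, whose assumption is
satisfied by Proposition~\ref{homology-prop}.
\end{proof}

\begin{cor} \label{aleph-two-corollary}
 For every $r\ge1$, there is a commutative topological ring\/ $\R$ of
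weight\/~$\aleph_2$ and a direct limit of copies of\/ $\R$ which is
an $r$-strictly flat, but not an $(r+1)$-strictly flat contramodule.
\end{cor}

\begin{proof}
 Take $n=1$ and $m=r-1$ in Theorem~\ref{nonvanishing-theorem}.
\end{proof}

\begin{cor} \label{closure-corollary}
 There is a commutative topological ring of weight\/~$\aleph_2$ over
which \par
\textup{(a)} the class of $r$-strictly flat contramodules is not closed
under direct limits, for any\/ $2\le r\le\infty$; \par
\textup{(b)} the class of direct limits of projective contramodules is
not closed under kernels of epimorphisms.
\end{cor}

\begin{proof}
 Let $\fF$ be a direct limit of copies of $\R$ that is not $2$-strictly
flat, as in Corollary~\ref{aleph-two-corollary}.
 Its existence proves~(a).
 The kernel $\fK$ of an epimorphism from a free contramodule onto $\fF$
satisfies $\Ctrtor_1^\R({-},\fK)\simeq\Ctrtor_2^\R({-},\fF)\ne0$.
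 Since direct limits of projective contramodules are $1$-strictly
flat~\cite[Corollary~7.1]{BPS}, $\fK$ is not such a direct limit.
\end{proof}

\begin{qst}
 Is the class of $\infty$-strictly flat contramodules closed under
direct limits over every topological ring of weight~$\aleph_1$?
 This holds in countable weight by~\cite{PR}, and fails in
weight~$\aleph_2$ by Corollary~\ref{closure-corollary}.
 The proof of Theorem~\ref{vanishing-theorem} uses the projectivity of
the terms of the direct system, and does not answer this question.
\end{qst}

\end{document}
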